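\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Edge states of maximal rank]{Edge states of maximal rank\\ and a conjecture of Kiem, Kye, and Lee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Kiem, Kye, and Lee on product vectors and their partial conjugates when the two tensor factors have the same dimension. We then show that for every $n\geq 3$ there is a PPT entangled edge state on $\C^n\otimes\C^n$ with coranks $k$ and $\ell$ whenever $k$ and $\ell$ are odd and $k+\ell=2n-2$. This determines all pairs of ranks of edge states with the largest possible sum. In particular, edge states of corank one exist for all $n\geq 3$.
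\end{abstract}

\maketitle

\section*{Introduction}

Any $m+n-2$ linear equations on $\C^m\otimes\C^n$ are satisfied by a nonzero product vector $x\otimes y$, because the Segre variety has dimension $m+n-2$. If some of the equations are imposed on $\bar x\otimes y$ instead, then the solutions carry signs and may cancel. We show that when $m=n$ and the signed count is zero, there are such systems with no solutions at all. The cause is a symmetry. We choose the equations so that a circle acts on their solutions without fixed points, while keeping enough free coefficients to make the set of solutions discrete.

These systems come from quantum information theory. A \emph{state} is a nonzero positive semidefinite operator $\rho$ on $\C^m\otimes\C^n$; we do not normalize its trace. It is \emph{PPT} if its partial transpose $\rho^\Gamma$ is also positive semidefinite. Call a pair $(D,E)$ of subspaces of $\C^m\otimes\C^n$ an \emph{edge pair} if there are no nonzero vectors $x,y$ with
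\[
   x\otimes y\in D\qquad\text{and}\qquad \bar x\otimes y\in E .
\]
An \emph{edge state} is a PPT state for which $(\range\rho,\range\rho^\Gamma)$ is an edge pair. Edge states are entangled, by the range criterion of Horodecki~\cite{Ho}, and every entangled PPT state is an edge state or the sum of an edge state and a separable state~\cite{LKHC}. Beginning with~\cite{SBL}, much work has gone into deciding which ranks $\rho$ and $\rho^\Gamma$ can have. We record them through the \emph{coranks} $k=\dim\ker\rho$ and $\ell=\dim\ker\rho^\Gamma$.

Kiem, Kye, and Lee~\cite{KKL} proved that the codimensions $k,\ell$ of an edge pair satisfy $k+\ell\geq m+n-2$, and that equality forces the vanishing of the signed count
\[
   C^{k,\ell}_{m-1}\ :=\ \sum_{r+s=m-1}(-1)^r\binom{k}{r}\binom{\ell}{s},
\]
which is a value of a Krawtchouk polynomial. They conjectured that there is no other obstruction.

\begin{conjecture}[{\cite[\S III]{KKL}}]\label{C:KKL}
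If $k+\ell=m+n-2$ and $C^{k,\ell}_{m-1}=0$, then $\C^m\otimes\C^n$ has an edge pair of codimensions $(k,\ell)$.
\end{conjecture}

They verified this for $m=2$ and for $m=n=3$. The signed count vanishes by symmetry in two families, each with two parameters: $k=\ell$ with $m,n$ even, and $m=n$ with $k,\ell$ odd. Heo and Kiem~\cite{HK} settled the first family. Heo, Kiem, and Lee~\cite{HKL} recently obtained further cases from stable vector bundles of rank two with natural cohomology. In the second family the case $k=1$ is known, since $2n-3$ general alternating forms vanish only on parallel vectors, on which the Hermitian inner product does not vanish. To our knowledge, this family was open for general $k$. We settle it.

\begin{theorem}\label{T:pairs}
Conjecture~$\ref{C:KKL}$ holds when $m=n$.
\end{theorem}

An edge pair need not come from a state. For example, $\C^2\otimes\C^2$ has an edge pair of codimensions $(1,1)$ but no edge states, and the pair constructed in~\cite{KKL} for $\C^3\otimes\C^3$ is shown there not to come from a state. Kye and Osaka~\cite{KO} later found edge states of coranks $(1,3)$ on $\C^3\otimes\C^3$. Choi, Kiem, and Kye~\cite{CKK} constructed PPT states of coranks $(1,2n-3)$ on $\C^n\otimes\C^n$ and verified that they are edge states for $3\leq n\leq 1000$. Our main result treats every $n\geq3$ and every admissible pair of coranks.

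\begin{theorem}\label{T:states}
Let $n\geq 3$ and $k+\ell\leq 2n-2$. There is an edge state on $\C^n\otimes\C^n$ with coranks $(k,\ell)$ if and only if $k+\ell=2n-2$ and both $k$ and $\ell$ are odd.
\end{theorem}

\begin{corollary}
For every $n\geq 3$, the maximum of $\rank\rho+\rank\rho^\Gamma$ over the edge states $\rho$ on $\C^n\otimes\C^n$ is $2n^2-2n+2$, and it is attained by a state of rank $n^2-1$.
\end{corollary}

The method also produces states in the first family.

\begin{theorem}\label{T:even}
If $m,n\geq 4$ are even, then there is an edge state on $\C^m\otimes\C^n$ whose coranks both equal $(m+n-2)/2$.
\end{theorem}

Krawtchouk polynomials have integer zeros outside these two families, and we do not prove Conjecture~\ref{C:KKL} for those.

Section~\ref{S:definitions} recalls the obstruction of Kiem, Kye, and Lee and describes the matrices that we use. Section~\ref{S:lemma} isolates the role of the circle. Theorem~\ref{T:pairs} is proved in Section~\ref{S:pairs}. Section~\ref{S:states} contains the proofs of Theorems~\ref{T:states} and~\ref{T:even}, and ends by answering a question of Kiem, Kye, and Na about more than two factors.

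\section{Definitions}\label{S:definitions}

Let $m,n\geq 2$. We index the standard basis of $\C^m\otimes\C^n$ by the \emph{grid}
\[
   G\ :=\ \{0,\dotsc,m-1\}\times\{0,\dotsc,n-1\}\ \subset\ \R^2 .
\]
The partial transpose of a matrix $\rho$ is given by
\[
   \rho^\Gamma\bigl((i,j),(i',j')\bigr)\ =\ \rho\bigl((i',j),(i,j')\bigr).
\]
Replacing $x$ by $\bar x$ shows that $(D,E)$ is an edge pair if and only if $(E,D)$ is. Hence $\rho^\Gamma$ is an edge state whenever $\rho$ is, and we may always interchange $k$ and $\ell$.

\subsection{The signed count}

We use the following result only for the necessity in Theorem~\ref{T:states}.

\begin{proposition}[{\cite[Theorem 3]{KKL}}]\label{P:KKL}
Suppose that $\C^m\otimes\C^n$ has an edge pair of codimensions $(k,\ell)$ with $k+\ell\leq m+n-2$. Then $k+\ell=m+n-2$ and $C^{k,\ell}_{m-1}=0$.
\end{proposition}

Suppose that $m=n$ and $k+\ell=2n-2$. Then $C^{k,\ell}_{n-1}$ is the constant term of $(z^{-1}-z)^k(z^{-1}+z)^\ell$, which is a nonzero multiple of $\int_0^{2\pi}\sin^k\theta\cos^\ell\theta\,d\theta$. As noted in~\cite{KKL}, it therefore vanishes exactly when $k$ and $\ell$ are odd.

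\subsection{Lines and squares}\label{SS:lines}

A \emph{rising line} is a nonempty subset of $G$ of the form $\{j-i=t\}$, and a \emph{falling line} is one of the form $\{i+j=s\}$. A \emph{cover} is a set $\calL$ of lines whose union is $G$. Once a cover has been fixed, we call its lines \emph{selected}.

Given a cover, let $\kappa=(\kappa_L)\in\prod_{L\in\calL}\C^L$, where $\C^L\subset\C^m\otimes\C^n$ is the space of vectors supported on $L$. Define
\[
   D_\kappa:=\{\kappa_L\mid L\in\calL\text{ rising}\}^\perp
   \quad\text{and}\quad
   E_\kappa:=\{\kappa_L\mid L\in\calL\text{ falling}\}^\perp .
\]
Parallel lines are disjoint. So if no $\kappa_L$ is zero, the codimensions of $D_\kappa$ and $E_\kappa$ are the numbers of rising and falling lines in $\calL$.

A \emph{square} is a subset $Q=\{i,i+r\}\times\{j,j+r\}$ of $G$ with \emph{side} $r\geq1$. One of its diagonals lies on a rising line and the other on a falling line. Any two points of a line are opposite corners of a unique square. We write $[i,j]$ for the unit square $\{i,i+1\}\times\{j,j+1\}$.

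Let $\calH$ be the real vector space of Hermitian matrices $\rho$ such that $\rho(p,q)=0$ unless $p$ and $q$ lie on the same rising line. Equivalently, $\rho^\Gamma(p,q)=0$ unless $p$ and $q$ lie on the same falling line. Block patterns of this kind are common in constructions of PPT states; compare the circulant states of~\cite{CK}. The space $\calH$ has a real coordinate $a_p$ for each point $p$ and a complex coordinate $c_Q$ for each square $Q$, namely
\begin{align*}
   a_p&:=\rho(p,p)=\rho^\Gamma(p,p),\\
   c_Q&:=\rho\bigl((i,j),(i+r,j+r)\bigr)=\rho^\Gamma\bigl((i+r,j),(i,j+r)\bigr).
\end{align*}
For a line $L$, the \emph{block} $\rho_L$ is the submatrix indexed by $L$ of $\rho$ if $L$ is rising, and of $\rho^\Gamma$ if $L$ is falling. Its entry at $(p,q)$ with $p\neq q$ is $c_Q$ or $\overline{c_Q}$, where $Q$ has opposite corners $p$ and $q$.

We say that $\rho\in\calH$ \emph{realizes} $\kappa$ if
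\begin{enumerate}
\item for each selected line $L$, the block $\rho_L$ is positive semidefinite with one-dimensional kernel $\C\kappa_L$, and
\item for every other line $L$, the block $\rho_L$ is positive definite.
\end{enumerate}
In that case $\rho$ is a PPT state with $\range\rho=D_\kappa$ and $\range\rho^\Gamma=E_\kappa$.

\section{A lemma on circle actions}\label{S:lemma}

A connected group fixes every point of a discrete invariant set. This familiar principle underlies the localization of Euler numbers at the fixed points of a circle action. We combine it with Sard's theorem.

\begin{lemma}\label{L:circle}
Let the circle act continuously on a smooth manifold $X$, let $W$ be a finite-dimensional real vector space, and let $F\colon W\times X\to\C^r$ be a smooth submersion. Suppose that for every $w\in W$ the set $Z_w:=\{\xi\in X\mid F(w,\xi)=0\}$ is invariant under the circle. If either $\dim_\R X<2r$, or $\dim_\R X=2r$ and the action has no fixed point, then $Z_w$ is empty for almost every $w$.
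\end{lemma}

\begin{proof}
By the parametric transversality theorem, $0$ is a regular value of $F(w,\cdot)$ for almost every $w$. For such $w$, the set $Z_w$ is empty if $\dim_\R X<2r$ and discrete if $\dim_\R X=2r$. In the second case each orbit in $Z_w$ is connected and discrete, so it is a fixed point, and there are none.
\end{proof}

\section{Edge pairs from covers of the grid}\label{S:pairs}

By the computation after Proposition~\ref{P:KKL}, Theorem~\ref{T:pairs} takes the following form.\medskip

\noindent{\bf Theorem~\ref{T:pairs}.}
{\it If $k$ and $\ell$ are odd positive integers with $k+\ell=2n-2$, then $\C^n\otimes\C^n$ has an edge pair of codimensions $(k,\ell)$.}\medskip

All of our edge pairs in two factors come from the next lemma.

\begin{lemma}\label{L:cover}
Let $\calL$ be a cover of the $m\times n$ grid. Then $(D_\kappa,E_\kappa)$ is an edge pair for almost every $\kappa\in\prod_{L\in\calL}\C^L$.
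\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{T:pairs}$]
We may assume that $k\leq\ell$. Write $d=n-1$ and $k=2e+1$, so that $\ell=2d-2e-1$ and $d\geq 2e+1$. Select the $k$ rising and $\ell$ falling lines
\begin{equation}\label{Eq:cover}
   j-i=t\quad(|t|\leq e),
   \qquad\quad
   i+j=s\quad(e+1\leq s\leq 2d-e-1).
\end{equation}
A point $(i,j)$ on no selected falling line has $i+j\leq e$ or $(d-i)+(d-j)\leq e$. In both cases $|j-i|\leq e$. Thus~\eqref{Eq:cover} is a cover, and Lemma~\ref{L:cover} applies.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:cover}$]
The conditions $x\otimes y\in D_\kappa$ and $\bar x\otimes y\in E_\kappa$ say that $F_L=0$ for all $L\in\calL$, where
\[
   F_L\ :=\ \begin{cases}
   \ \sum_{(i,j)\in L}\overline{\kappa_L(i,j)}\,x_iy_j&\text{if $L$ is rising,}\\[4pt]
   \ \sum_{(i,j)\in L}\overline{\kappa_L(i,j)}\,\bar x_iy_j&\text{if $L$ is falling.}
   \end{cases}
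\]
There are finitely many possible supports $I$ of $x$ and $J$ of $y$, so it suffices to treat one pair of nonempty sets $I,J$. Let $i_0=\min I$ and $j_0=\min J$. Rescaling $x$ and $y$ preserves the equations. We may therefore work on the manifold $X$ of pairs $(x,y)$ with these supports and with $x_{i_0}=y_{j_0}=1$. It has real dimension $2(|I|+|J|-2)$.

Let $r\geq 1$ be the number of selected lines that meet $I\times J$. Their functions $F_L$ define a map $F\colon\bigl(\prod_{L\in\calL}\C^L\bigr)\times X\to\C^r$. Each of these functions has its own coefficients and contains a monomial that vanishes nowhere on $X$. Hence $F$ is a submersion.

We claim that $r\geq|I|+|J|-2$. The argument is the classical one for bishops on a chessboard. If $|I|=1$ or $|J|=1$, then a line contains at most one point of $I\times J$, so $r\geq|I|+|J|-1$. Otherwise the convex hull of $I\times J$ is a rectangle whose boundary contains $2|I|+2|J|-4$ points of $I\times J$. A line contains at most two of them, and all of them are covered. This proves the claim. Thus $\dim_\R X\leq 2r$, and equality requires $|I|,|J|\geq2$.

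Let a complex number $z$ with $|z|=1$ act on $X$ by
\[
   x_i\ \longmapsto\ z^{\,i_0-i}x_i,\qquad y_j\ \longmapsto\ z^{\,j-j_0}y_j .
\]
This multiplies $x_iy_j$ by $z^{(j-i)-(j_0-i_0)}$ and $\bar x_iy_j$ by $z^{(i+j)-(i_0+j_0)}$. It therefore multiplies each $F_L$ by a power of $z$ and preserves the set of solutions. When $|I|\geq 2$ it has no fixed point. By Lemma~\ref{L:circle}, there is no solution in $X$ for almost every $\kappa$.
\end{proof}

\begin{remark}
As phrased in~\cite{KKL}, the conjecture also asserts that the pairs which are not edge pairs form a semialgebraic set of full dimension. This part is elementary. The set is semialgebraic by the Tarski--Seidenberg theorem. For its dimension, take the equations $x_iy_0=0$ and $x_0y_j=0$ with $i,j\geq1$, and conjugate $x$ in $\ell$ of them. This system has a nondegenerate solution in the chart $x_0=y_0=1$, which persists under perturbation.
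\end{remark}

\section{Edge states from covers of the grid}\label{S:states}

By Lemma~\ref{L:cover}, a cover yields an edge state as soon as a nonempty open set of vectors $\kappa$ can be realized. We show this first for the cover~\eqref{Eq:cover}. Until Subsection~\ref{SS:even} we take $m=n=d+1$ with $d\geq 3$ and $d\geq 2e+1$. These inequalities imply that $e\leq d-2$.

Every point on the boundary of the grid lies on exactly one selected line. Indeed, the rising line through $(0,j)$ is selected when $j\leq e$, and the falling line when $j>e$. The other sides follow from the symmetries $(i,j)\mapsto(j,i)$ and $(i,j)\mapsto(d-i,d-j)$ of the cover.

Each selected line $L$ has at least two points. We choose one of its endpoints, $p_L$, as its \emph{pivot}:
\begin{equation}\label{Eq:pivots}
\begin{array}{lll}
 \text{rising lines:} & (0,t)\ \text{ for } 0\leq t\leq e,\quad & (d,d-t)\ \text{ for } 1\leq t\leq e;\\[2pt]
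 \text{falling lines:}\ & (s,0)\ \text{ for } e<s\leq d, & (u,d)\ \text{ for } 1\leq u<d-e.
\end{array}
\end{equation}
Since pivots are boundary points, $L':=L\smallsetminus\{p_L\}$ contains no pivot. Here is the case $d=4$, $e=1$, with $(0,0)$ at the lower left. Each point is marked by the selected lines through it, and the pivots are boxed.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{ccccc}
 \backslash&\boxed{\backslash}&\boxed{\backslash}&/&/\\
 \backslash&\backslash&\times&\times&\boxed{/}\\
 \backslash&\times&\times&\times&\backslash\\
 \boxed{/}&\times&\times&\backslash&\backslash\\
 \boxed{/}&/&\boxed{\backslash}&\boxed{\backslash}&\boxed{\backslash}
\end{array}
\]

Listing the pivot first, write the block of a selected line as
\[
   \rho_L\ =\ \begin{pmatrix} a_{p_L}&\gamma_L^*\\ \gamma_L&A_L\end{pmatrix}.
\]
Let $\calP$ be the real vector space whose coordinates are all the $c_Q$ together with the $a_q$ for $q$ not a pivot. Both $A_L$ and $\gamma_L$ depend only on these coordinates. Let $U\subset\calP$ be the dense open set on which every $A_L$ is invertible. A point of $U$ determines a matrix $\rho\in\calH$ by the rule
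\[
   a_{p_L}\ :=\ \gamma_L^*A_L^{-1}\gamma_L .
\]
For this matrix, the kernel of $\rho_L$ is spanned by $(1,-v_L)$, where $v_L:=A_L^{-1}\gamma_L$. Moreover, $\rho_L$ is positive semidefinite if $A_L$ is positive definite. Define
\[
   \Phi\ \colon\ U\ \longrightarrow\ \prod_{L\in\calL}\C^{L'},\qquad \Phi=(v_L)_{L\in\calL}.
\]
Let $U_+\subset U$ be the open set on which all the $A_L$, and the blocks of all the unselected lines, are positive definite.

\begin{lemma}\label{L:positive}
The set $U_+$ is nonempty.
\end{lemma}

\begin{lemma}\label{L:submersion}
The map $\Phi$ is a submersion at some point of $U$.
\end{lemma}

We deduce the main theorem before proving these lemmas.

\begin{proof}[Proof of Theorem~$\ref{T:states}$]
Necessity follows from Proposition~\ref{P:KKL} and the computation after it. For sufficiency, assume that $k\leq\ell$. If $n=3$, then $(k,\ell)=(1,3)$, and the main result of~\cite{KO} is an edge state on $\C^3\otimes\C^3$ of rank $8$ whose partial transpose has rank $6$.

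Let $n\geq4$. The map $\Phi$ is rational in the real coordinates of $\calP$. By Lemma~\ref{L:submersion} it is therefore a submersion on a dense open subset of $\calP$. This subset meets $U_+$ by Lemma~\ref{L:positive}, so $\Phi(U_+)$ contains a nonempty open set $O$. Every $\kappa$ of the form
\[
   \kappa_L=\lambda_L\,(1,-v_L),\qquad \lambda_L\in\C\smallsetminus\{0\},\quad (v_L)\in O,
\]
is realized by a matrix in $\calH$. These $\kappa$ form a nonempty open set, so one of them gives an edge pair by Lemma~\ref{L:cover}. A matrix realizing it is an edge state with coranks $(k,\ell)$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:positive}$]
Number the unit squares along the boundary of the grid counterclockwise by $1,2,\dotsc$, starting with $[0,d-2]$ and ending with $[0,d-1]$. Let $\nu(Q)$ be the number of $Q$. For a pivot $p$, let $Q_p$ be the unit square whose opposite corners are $p$ and the next point on the selected line through $p$. A boundary point belongs to at most one other unit square. For the pivots~\eqref{Eq:pivots} these squares are as follows; the last entry is absent when $p$ is a corner of the grid.
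\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c||c|c|}\hline
 p&Q_p&\text{other unit square at }p\\\hline\hline
 (0,t)&[0,t]&[0,t-1]\\\hline
 (s,0)&[s-1,0]&[s,0]\\\hline
 (d,d-t)&[d-1,d-t-1]&[d-1,d-t]\\\hline
 (u,d)&[u,d-1]&[u-1,d-1]\\\hline
\end{array}
\]
As $t\leq e\leq d-2$ and $u\geq1$, the last square $[0,d-1]$ is not of the form $Q_p$. So in every case the other unit square at $p$ has number $\nu(Q_p)+1$.

Let $\eps>0$ be small. Set $a_q=1$ when $q$ is not a pivot, $c_Q=\eps^{\nu(Q)}$ for the numbered squares, and $c_Q=0$ for all other squares. Then each $A_L$ differs from the identity by $O(\eps)$ and is positive definite. For $p=p_L$, the only nonzero entry of $\gamma_L$ is $\eps^{\nu(Q_p)}$, so
\[
   a_p\ =\ \eps^{2\nu(Q_p)}\bigl(1+O(\eps)\bigr)\ >\ 0 .
\]

Now take the block of an unselected line, and rescale its rows and columns so that its diagonal entries are $1$. Its other nonzero entries become $c_Q/\sqrt{a_pa_q}$, where $p$ and $q$ lie on the line and are opposite corners of a numbered square $Q$. If neither is a pivot, this entry is $O(\eps)$. If $p$ is a pivot, then $Q\neq Q_p$ because the line is unselected, so $\nu(Q)=\nu(Q_p)+1$. In this case $q$ is not a pivot. Otherwise the same equation for $q$ would give $Q_p=Q_q$, and this unit square would contain $p$ and $q$ and hence equal $Q$. The entry is therefore again $O(\eps)$. It follows that the block is positive definite for small $\eps$.
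\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:submersion}$]
Say that a square is \emph{attached} to a selected line $L$ if it has opposite corners $p_L$ and $q$ with $q\in L'$. Its coordinate, or the conjugate of its coordinate, is then the entry $\gamma_L(q)$. A square is \emph{free}, \emph{simple}, or \emph{shared} according as it is attached to zero, one, or two lines.

We first list the shared squares. A square attached to the rising line with pivot $(0,t)$ has the form $\{0,r\}\times\{t,t+r\}$. By~\eqref{Eq:pivots}, its corner $(0,t+r)$ is never the pivot of a falling line, and its corner $(r,t)$ is one exactly when $t=0$ and $r>e$. A square attached to the rising line with pivot $(d,d-t)$ has the form $\{d-r,d\}\times\{d-t-r,d-t\}$. Its corner $(d-r,d-t)$ is never the pivot of a falling line, and its corner $(d,d-t-r)$ is one exactly when $r=d-t$. This gives the list
\begin{equation}\label{Eq:shared}
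\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c||c|}\hline
 \text{shared square}&\text{range}&\text{corners that are not pivots}\\\hline\hline
 \{0,r\}\times\{0,r\}&e<r\leq d&(r,r),\ (0,r)\\\hline
 \{t,d\}\times\{0,d-t\}&1\leq t\leq e&(t,0),\ (t,d-t)\\\hline
\end{array}
\end{equation}
The points in the last column are all distinct.

Next we simplify $\Phi$ by a limit. Multiply the coordinates of all attached squares by a real number $\eps\neq0$, apply $\Phi$, and divide by $\eps$. Call the resulting map $\Phi_\eps$. Let $B_L$ be obtained from $A_L$ by setting the coordinates of all attached squares equal to zero. Wherever the $B_L$ are invertible, the family $\Phi_\eps$ extends smoothly to $\eps=0$, with
\[
   \Phi_0\ =\ (w_L)_{L\in\calL},\qquad w_L:=B_L^{-1}\gamma_L .
\]
If $\Phi_0$ is a submersion at a point, then so is $\Phi_\eps$ for small $\eps\neq0$, and then $\Phi$ is a submersion at the rescaled point. It is thus enough to treat $\Phi_0$.

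Vary the $a_q$ and the coordinates of the attached squares, keeping those of the free squares fixed. Differentiating $B_Lw_L=\gamma_L$ gives
\begin{equation}\label{Eq:variation}
   (B_L\,\delta w_L)(q)\ =\ \delta\gamma_L(q)-w_L(q)\,\delta a_q
   \qquad(L\in\calL,\ q\in L').
\end{equation}
We must show that the right sides can take arbitrary complex values. The variation of the coordinate of a simple square occurs in just one of them, so we may adjust these last. It remains to consider the expressions that belong to shared squares.

Let $Q$ be shared by $L$ and $M$, and let $q\in L'$ and $q'\in M'$ be its corners that are not pivots. Its two expressions~\eqref{Eq:variation} involve only $\delta c_Q$, $\delta a_q$, and $\delta a_{q'}$. By~\eqref{Eq:shared}, different shared squares involve disjoint sets of variables. The entries $\gamma_L(q)$ and $\gamma_M(q')$ are either equal or conjugate as functions on $\calP$. Put $w=w_L(q)$, and put $w'=w_M(q')$ in the first case and $w'=\overline{w_M(q')}$ in the second. After conjugating the second expression if necessary, the two expressions are
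\[
   \zeta-w\,\delta a_q\qquad\text{and}\qquad \zeta-w'\,\delta a_{q'},
\]
where $\zeta=\delta\gamma_L(q)\in\C$ and $\delta a_q,\delta a_{q'}\in\R$. They take all values in $\C^2$ provided that $\im(\bar ww')\neq0$. This is a real rational function on $\calP$, and there are finitely many shared squares. So we need only show, for one $Q$ at a time, that it is not identically zero.

We claim that, after interchanging $L$ and $M$ if necessary, there is a free square $R$ with opposite corners $q$ and $q''\in L'$. Unless $Q=\{0,d\}^2$, one of the corners listed in~\eqref{Eq:shared} is an interior point $(r,r)$ or $(t,d-t)$ of the grid, and the corresponding line is $\{i=j\}$ or $\{i+j=d\}$. That line has $d-1\geq2$ interior points. Take $q''$ to be another one. Then all corners of $R$ are interior, so $R$ is free. If $Q=\{0,d\}^2$, take $q=(0,d)$ and $R=[0,d-1]$. The attached unit squares are the squares $Q_p$ in the proof of Lemma~\ref{L:positive}, and we saw there that $R$ is not one of them. This proves the claim.

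Now set $a_p=1$ for every point $p$ that is not a pivot, $c_R=\frac12$, and the coordinates of the other free squares equal to zero. Then all the matrices $B_N$ for $N\in\calL$ are invertible. Set $c_Q=1$, and choose the coordinate of the square with opposite corners $p_L$ and $q''$ so that $\gamma_L(q'')=\sqrt{-1}$. The matrix $B_L$ is the identity except for the entries $\frac12$ at $(q,q'')$ and $(q'',q)$, whence
\[
   w\ =\ \tfrac43\bigl(\gamma_L(q)-\tfrac12\gamma_L(q'')\bigr)\ =\ \tfrac13\bigl(4-2\sqrt{-1}\bigr).
\]
The real lines spanned by $L$ and $M$ cross at the center of $Q$, which is not the center of $R$. Hence no diagonal of $R$ lies on $M$, the matrix $B_M$ is the identity, and $w'=1$. Thus $\im(\bar ww')\neq0$.
\end{proof}

\subsection{Even dimensions}\label{SS:even}

Let $m,n$ be even. Select the rising lines with $j-i$ even and the falling lines with $i+j$ odd. There are $(m+n-2)/2$ of each kind, each has at least two points, and together they partition $G$. Lemma~\ref{L:cover} thus gives another proof of the theorem of Heo and Kiem~\cite{HK}. Because the lines partition $G$, we may regard $\kappa$ as a single vector $(\kappa_p)\in\C^G$.

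Call the unit square $[i,j]$ \emph{black} if $i+j$ is even. Both diagonals of a black square lie on selected lines, and any two consecutive points of a selected line are opposite corners of a black square. A square of even side has exactly one diagonal on a selected line.

\begin{proof}[Proof of Theorem~$\ref{T:even}$]
Let $a_p\in\{1,2\}$ be the number of neighbors of $p$ on its selected line. Put $c_Q=-1$ for black squares and $c_Q=0$ for all others. Each selected block is then the Laplacian of a path, and each unselected block is a positive diagonal matrix. This matrix realizes $(1,\dotsc,1)$.

We perturb it along the line $L_0=\{i=j\}$. Give the square $\{0,2\}^2$ the coordinate $\eta\sqrt{-1}$ with $\eta>0$ small, and subtract the least eigenvalue of the new block $\rho_{L_0}$ from each $a_p$ with $p\in L_0$. No other selected block changes. The resulting matrix $\rho$ realizes a vector $\kappa$ that is close to $(1,\dotsc,1)$ and has $\kappa_p=1$ for $p\notin L_0$. Multiply the first row of $\rho_{L_0}\kappa_{L_0}=0$ by $\overline{\kappa_{(0,0)}}$ and take imaginary parts to obtain
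\begin{equation}\label{Eq:nonreal}
   \im\bigl(\overline{\kappa_{(0,0)}}\,\kappa_{(1,1)}\bigr)
   \ =\ \eta\,\re\bigl(\overline{\kappa_{(0,0)}}\,\kappa_{(2,2)}\bigr)\ \neq\ 0 .
\end{equation}

Consider the real linear map $\Lambda_\kappa\colon\calH\to\C^G$ given by $\sigma\mapsto(\sigma_L\kappa_L)_{L\in\calL}$. Its image lies in the subspace
\[
   V_\kappa\ :=\ \Bigl\{z\in\C^G\ \Bigm|\ \sum_{p\in L}\im(\bar\kappa_pz_p)=0\text{ for all }L\in\calL\Bigr\}
\]
of real codimension $|\calL|$. We claim that the image equals $V_\kappa$. As no $\kappa_p$ is zero, a real linear functional on $\C^G$ has the form
\[
   z\ \longmapsto\ \sum_p\bigl(\xi_p\re(\bar\kappa_pz_p)+\theta_p\im(\bar\kappa_pz_p)\bigr)
\]
with $\xi_p,\theta_p\in\R$. Suppose that it vanishes on the image of $\Lambda_\kappa$. Testing it on the coordinate $a_p$ gives $\xi_p=0$. Therefore, for all $\sigma\in\calH$,
\[
   \sum_{L\in\calL}\ \sum_{\{p,q\}\subset L}(\theta_p-\theta_q)\,\im\bigl(\bar\kappa_p\,\sigma_L(p,q)\,\kappa_q\bigr)\ =\ 0 .
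\]
Testing this on squares of even side shows that $\theta_p=\theta_q$ when $p$ and $q$ are an even number of steps apart on a selected line $L$. So there is a number $\mu_L$ with $\theta_p-\theta_q=\pm\mu_L$ for all consecutive points $p,q$ of $L$. Testing it on a black square, with diagonals $p,q\in L$ and $p',q'\in M$ suitably ordered, gives
\[
   \mu_L\,\bar\kappa_p\kappa_q\ =\ \pm\,\mu_M\,\bar\kappa_{p'}\kappa_{q'} .
\]
In particular, $\mu_L=0$ if and only if $\mu_M=0$. For the square $[0,0]$ and $L=L_0$ the right side is real, so $\mu_{L_0}=0$ by~\eqref{Eq:nonreal}. Since $m,n\geq4$, any two black squares are joined by a sequence of diagonal steps through black squares. Hence every $\mu_L$ is zero. Thus $\theta$ is constant on each selected line, and the functional vanishes on $V_\kappa$. This proves the claim.

For $\kappa'$ near $\kappa$, the rank of $\Lambda_{\kappa'}$ is at least that of $\Lambda_\kappa$ by semicontinuity, and it is at most $\dim V_{\kappa'}=\dim V_\kappa$. The rank is therefore constant near $\kappa$, and $\ker\Lambda_{\kappa'}$ contains a matrix $\rho'$ close to $\rho$. Each selected block $\rho'_L$ annihilates $\kappa'_L$ and still has $|L|-1$ positive eigenvalues. The other blocks remain positive definite. So every $\kappa'$ near $\kappa$ is realized, and Lemma~\ref{L:cover} provides an edge state with the required coranks.
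\end{proof}

\subsection{Further factors}

Kiem, Kye, and Na~\cite{KKN} study the analogous equations on $\C^{d_1}\otimes\dotsb\otimes\C^{d_N}$. Each equation is linear in the vector obtained from a product vector by conjugating a specified set of factors. They prove that fewer than $\sum_j(d_j-1)$ equations always have a nonzero solution, provided that the sign vectors recording the conjugated sets are linearly independent~\cite[Theorem 1.1(iii)]{KKN}. They ask whether this hypothesis can be removed. It cannot, and the number of equations needed to exclude solutions can fall short of $\sum_j(d_j-1)$ by any amount.

\begin{proposition}
For every $r\geq 2$ there is a system of $2^r$ such equations on $(\C^2)^{\otimes r}\otimes\C^{2^r}$ that no nonzero product vector satisfies. Here $\sum_j(d_j-1)=2^r+r-1$.
\end{proposition}

\begin{proof}
For $x=(x_0,x_1)\in\C^2$, let $x^\perp=(-\bar x_1,\bar x_0)$, which is linear in $\bar x$ and orthogonal to $x$. Identify $\C^{2^r}$ with the dual of $(\C^2)^{\otimes r}$, and consider a product vector $x^{(1)}\otimes\dotsb\otimes x^{(r)}\otimes f$ with all $x^{(j)}\neq0$. For $S\subset\{1,\dotsc,r\}$, let $x^S$ be obtained from $x^{(1)}\otimes\dotsb\otimes x^{(r)}$ by replacing $x^{(j)}$ with $(x^{(j)})^\perp$ for each $j\in S$. The equation $f(x^S)=0$ is of the required kind, with the factors in $S$ conjugated. The $2^r$ vectors $x^S$ form an orthogonal basis, so these equations force $f=0$.
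\end{proof}

When $r=2$, conjugating the equation for $S=\{1,2\}$ gives a system in the format of~\cite[Example 2.4]{KKN}, for which the cohomological obstruction was shown there to vanish.

\end{document}
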